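\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs, mathtools}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\QD}{\mathbb{Q}_D}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\I}{\mathds{1}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[A short proof of the reduction theorem]
{A short proof of Haagerup's reduction theorem for general von Neumann algebras}
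\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\M$ be a von Neumann algebra with an arbitrary faithful normal semifinite weight. Haagerup's reduction theorem, in the form given by Labuschagne and Xu \cite[Theorem 4.3]{LX}, states that the crossed product of $\M$ with the dyadic rationals is generated by an increasing sequence of expected semifinite subalgebras. The difficulty lies in showing that these subalgebras generate. We deduce this from one application of Parseval's identity in the regular representation of the crossed product. The argument needs no analytic elements, GNS construction or commutator estimates, and is the same for weights as for states. The reduction theorem for $L^p$-spaces, $0<p<\infty$, follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S1}

Haagerup's reduction theorem dates from 1978, and was published some thirty years later by Haagerup, Junge and Xu \cite[Theorem 2.1]{HJX}. It starts from a von Neumann algebra $\M$ with a faithful normal state, and forms the crossed product $\R$ of $\M$ by the modular group restricted to the dyadic rationals. Inside $\R$ it produces an increasing sequence $(\R_n)$ of expected finite subalgebras with dense union. Questions about $\M$ and its $L^p$-spaces can thereby be moved to a tracial setting. Xu's work on the maximality of subdiagonal algebras \cite{Xu} is an early example of this method.

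When the state is replaced by a weight, the algebras $\R_n$ are semifinite rather than finite. Caspers, Parcet, Perrin and Ricard adapted the proof in \cite{HJX} to weights for use in their noncommutative de Leeuw theorems \cite[Theorem 7.1]{CPPR}. Labuschagne and Xu \cite[Theorems 4.3 \& 4.12]{LX} gave a detailed treatment for an arbitrary von Neumann algebra and an arbitrary faithful normal semifinite weight, and built on it a theory of $H^p$-spaces in that generality. Our purpose is to give a short proof of these two theorems of \cite{LX}.

The algebra $\R_n$ is the centralizer of a weight $\nu_n$ with periodic modular group, and the expectation $\W_n$ onto $\R_n$ is the average over a period. This much is quickly set up. The work goes into the density of $\bigcup_n\R_n$. In \cite[Lemmata 2.5--2.7]{HJX} density is reached through a chain of estimates in the GNS norm:
\begin{itemize}
\item The argument $b_n$ of the shift by $2^{-n}$ is approximated by trigonometric polynomials, to show that $[b_n,x]\to0$ for analytic $x$.
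\item This is extended to all $x$ by a second approximation.
\item A power series carries the estimate over to $[e^{itb_n},x]$.
\item A splitting of the time parameter turns it into an estimate for $\sigma_t^{\nu_n}(x)-x$.
\end{itemize}
For a weight the GNS norm is no longer finite on all of $\R$. The proof in \cite[Lemmata 4.8--4.11]{LX} therefore also needs two special dense subspaces of $\R$ and a dense subspace of the predual.

We replace this chain by an identity. The algebra $\R$ acts by definition on a direct sum of Hilbert spaces, which are preserved by $\M$ and permuted by the shifts. For $x\in\M$ and a vector $\xi$ in one of the summands, Parseval's identity gives
\[
\int_0^1\big\|\big(\sigma^{\nu_n}_{s2^{-n}}(x)-x\big)\xi\big\|^2\,ds
=\int_{\bR}\Big(\frac{\sin\pi r}{\pi r}\Big)^2\big\|\big(\sigma^\nu_{r2^{-n}}(x)-x\big)\xi\big\|^2\,dr .
\]
The left side dominates $\|(\W_n(x)-x)\xi\|^2$, and the right side tends to zero by dominated convergence. The shifts already belong to every $\R_n$, so density follows. No weight is evaluated at any point in this argument, which is why infinite weights cause no extra difficulty.

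The objects $\nu_n$, $\R_n$ and $\W_n$ below are Haagerup's, so our proof can be used wherever an application depends on their precise form. The proof that the $\R_n$ increase is a condensed form of his. Two observations behind the identity are also in \cite[Lemmata 2.2 \& 2.6]{HJX}: a nontrivial shift has Lebesgue measure as its distribution, and commutators with its powers are governed by the modular group. What we add is that on the summands of the regular representation the resulting terms are mutually orthogonal, so that they can be summed exactly.

\section{Preliminaries}\label{S2}

We fix a von Neumann algebra $\M$ acting on a Hilbert space $H$, and a faithful normal semifinite (fns) weight $\nu$ on $\M$. No countability assumption is made. For an fns weight $\psi$ on a von Neumann algebra $\N$, we write $\mathfrak{m}_\psi$ for the span of $\{y\in\N_+:\psi(y)<\infty\}$, and $\N_\psi$ for the centralizer, that is, the fixed point algebra of the modular group $\sigma^\psi$. For a unitary $w$ we put $\Ad(w)(x)=wxw^*$.

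Let $\QD=\bigcup_{n\geq1}2^{-n}\bZ$, regarded as a discrete group. The crossed product $\R=\M\rtimes\QD$ is the von Neumann algebra on $K=\ell^2(\QD,H)$ generated by the operators
\[
(\pi(x)\xi)(g)=\sigma^\nu_{-g}(x)\xi(g),\qquad(\lambda_t\xi)(g)=\xi(g-t)\qquad(x\in\M,\ t\in\QD).
\]
We identify $\M$ with $\pi(\M)$. If $K_g$ denotes the space of functions supported at $g$, then
\begin{equation}\label{eq:summands}
K=\bigoplus_{g\in\QD}K_g,\qquad \M K_g\subset K_g,\qquad\lambda_tK_g=K_{g+t}.
\end{equation}

There is a faithful normal conditional expectation $\W:\R\to\M$ with $\W(\lambda_tx)=0$ for $x\in\M$ and $t\neq0$. The dual weight $\tnu=\nu\circ\W$ is an fns weight on $\R$, and is a state if $\nu$ is. Its modular group, which we denote simply by $\sigma$, restricts to $\sigma^\nu$ on $\M$ and fixes every $\lambda_t$ (see \cite{haag-DW} or \cite[\S1.1]{HJX}). Checking on generators, we obtain
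\begin{equation}\label{eq:inner}
\sigma_t=\Ad(\lambda_t)\quad\mbox{on }\R\qquad(t\in\QD).
\end{equation}
The shifts generate an abelian von Neumann algebra $\cL$ contained in $\R_{\tnu}$.

We need three standard facts about an fns weight $\psi$ on a von Neumann algebra $\N$.
\begin{enumerate}
\item[(W1)] If $a\in\N_\psi$ and $y\in\mathfrak{m}_\psi$, then $ay,ya\in\mathfrak{m}_\psi$ and $\psi(ay)=\psi(ya)$ \cite[Theorem VIII.2.6]{Tak2}.
\item[(W2)] If $k\in\N_\psi$ is positive and invertible, then $\psi(k^{1/2}\cdot k^{1/2})$ is an fns weight with modular group $\Ad(k^{it})\circ\sigma^\psi_t$ (\cite[\S4]{PT}, \cite[Theorem VIII.2.11]{Tak2}).
\item[(W3)] There is a family $(\omega_i)$ of positive normal functionals with $\psi=\sum_i\omega_i$ on $\N_+$ (\cite[Theorem 1.8]{haag-NW} and \cite[Theorem 7.2]{PT}).
\end{enumerate}
By (W1), $\psi(vyv^*)=\psi(y)$ whenever $v\in\N_\psi$ is a partial isometry and $y\in\N_+$ satisfies $v^*vy=y$. (If either side is finite, apply (W1) with $a=v$ or $a=v^*$.) Hence $\psi$ is invariant under $\Ad(w)$ for every unitary $w\in\N_\psi$. By polar decomposition we also get $\psi(x^*x)=\psi(xx^*)$ for all $x\in\N_\psi$.

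\section{A review of conditional expectations}\label{S3}

The expectations in the reduction theorem are averages of periodic automorphism groups. The following lemma is well known. We give the details that concern infinite weights.

\begin{lemma}\label{L:average}
Let $\alpha$ be a pointwise $\sigma$-weakly continuous one-parameter group of automorphisms of $\R$, with $\alpha_T=\mathrm{id}$ for some $T>0$. Then
$\E(x)=\int_0^1\alpha_{sT}(x)\,ds$
defines a faithful normal conditional expectation onto the fixed point algebra $\R^\alpha$. If $\psi$ is an $\alpha$-invariant fns weight, then $\psi\circ\E=\psi$ and $\psi{\upharpoonright}\R^\alpha$ is semifinite.
\end{lemma}

\begin{proof}
The first claim is the usual averaging over the compact group $\bR/T\bZ$. Write $\psi=\sum_i\omega_i$ as in (W3) and let $x\in\R_+$. As $I$ runs over the finite sets of indices, the continuous functions $\phi_I(s)=\sum_{i\in I}\omega_i(\alpha_{sT}(x))$ increase pointwise to the constant $\psi(x)$. By compactness of $[0,1]$, for every $c<\psi(x)$ some $\phi_I$ exceeds $c$ everywhere. Hence
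\[
\psi(\E(x))=\sup_I\int_0^1\phi_I(s)\,ds=\psi(x).
\]
It follows that $\E(\mathfrak{m}_\psi)\subset\mathfrak{m}_{\psi\upharpoonright\R^\alpha}$. Since $\E$ is normal, this subspace is $\sigma$-weakly dense in $\R^\alpha$.
\end{proof}

The rest of this section is used only for Theorem \ref{T:Lp}. We take from \cite[Chapter II]{terp} the basic theory of the Haagerup spaces $L^p(\R)$, namely H\"older's inequality, polar decomposition, and the duality of $L^p$ with $L^{p'}$ under $(f,g)\mapsto tr(fg)$ for $1\leq p<\infty$. A positive normal functional $\omega$ has a density $h_\omega$ in $L^1$, with the same support $s(\omega)$. Up to isometry the spaces do not depend on the reference weight, and for a trace they are the usual tracial $L^p$-spaces.

Let $h$ be the density operator of $\tnu$. For $1\leq p<\infty$ the elements $h^{1/2p}xh^{1/2p}$ with $x\in\mathfrak{m}_{\tnu}$, interpreted as in \cite[\S2]{GL}, are dense in $L^p(\R)$ \cite[Proposition 2.11]{GL}. We shall use the following known result.

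\begin{proposition}[{\cite[Remarks 1.1 \& 5.6]{HJX}}]\label{P:Lp}
Let $\N\subset\R$ be a $\sigma$-invariant von Neumann subalgebra on which $\tnu$ is semifinite, and let $\E:\R\to\N$ be a normal conditional expectation with $\tnu\circ\E=\tnu$. Form $L^p(\N)$ using $\tnu{\upharpoonright}\N$.
\begin{enumerate}
\item The inclusion $\N\rtimes_\sigma\bR\subset\R\rtimes_\sigma\bR$ makes $L^p(\N)$ isometrically a subspace of $L^p(\R)$ for all $0<p<\infty$.
\item For $1\leq p<\infty$, the map $h^{1/2p}xh^{1/2p}\mapsto h^{1/2p}\E(x)h^{1/2p}$ extends to a contractive projection $\E^{(p)}$ of $L^p(\R)$ onto $L^p(\N)$.
\end{enumerate}
\end{proposition}

\section{The reduction theorem by way of Parseval's identity}\label{S4}

We now state the theorem, which is \cite[Theorem 4.3]{LX}, and prove it by means of two lemmata.

\begin{theorem}\label{T:main}
Let $\M$ be a von Neumann algebra with an fns weight $\nu$, and let $\R=\M\rtimes\QD$. There is an increasing sequence $(\R_n)_{n\geq1}$ of von Neumann subalgebras of $\R$ for which the following hold.
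\begin{enumerate}
\item Every $\R_n$ is semifinite. If $\nu$ is a state, every $\R_n$ has a faithful normal tracial state.
\item The union $\bigcup_{n\geq1}\R_n$ is $\sigma$-strong* dense in $\R$.
\item Every $\R_n$ is the range of a faithful normal conditional expectation $\W_n$ on $\R$ satisfying
\[
\tnu\circ\W_n=\tnu\quad\mbox{and}\quad\sigma_t^{\tnu}\circ\W_n=\W_n\circ\sigma_t^{\tnu}\qquad(t\in\bR).
\]
The restriction of $\tnu$ to $\R_n$ is semifinite.
\end{enumerate}
\end{theorem}

Let $\arg:\bT\to[0,2\pi)$ be the argument function on the unit circle. Following Haagerup, we use the Borel functional calculus to set
\[
u_n=\lambda_{2^{-n}},\qquad a_n=2^n\arg(u_n)\in\cL,\qquad\nu_n=\tnu(e^{-a_n/2}\cdot e^{-a_n/2}).
\]
By (W2), $\nu_n$ is an fns weight on $\R$ and
\begin{equation}\label{eq:modn}
\sigma_t^{\nu_n}=\Ad(e^{-ita_n})\circ\sigma_t .
\end{equation}
Since $e^{i2^{-n}a_n}=u_n$, equation \eqref{eq:inner} shows that $\sigma^{\nu_n}_{2^{-n}}=\mathrm{id}$. We define
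\[
\R_n=\R_{\nu_n},\qquad\W_n(x)=\int_0^1\sigma^{\nu_n}_{s2^{-n}}(x)\,ds\quad(x\in\R).
\]
The first lemma collects the formal properties of this construction. It corresponds to \cite[Lemma 2.4]{HJX} and \cite[Lemma 4.7]{LX}.

\begin{lemma}\label{L:formal}
\begin{enumerate}
\item The maps $\W_n$ satisfy part (3) of Theorem \ref{T:main}, and commute with each other.
\item The weight $\tau_n=\nu_n{\upharpoonright}\R_n$ is an fns trace, which is finite if $\nu$ is a state.
\item $\cL\subset\R_n\subset\R_{n+1}$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The automorphisms $\sigma_t$ and $\Ad(w)$, for unitary $w\in\cL$, preserve $\tnu$ and all commute with each other. Now apply \eqref{eq:modn} and Lemma \ref{L:average}.

\medskip

(2): The weight $\nu_n$ is tracial on its centralizer by (W1), and semifinite there by Lemma \ref{L:average}. If $\nu$ is a state, then $\tau_n(\I)=\tnu(e^{-a_n})\leq1$.

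\medskip

(3): By \eqref{eq:modn}, $\sigma^{\nu_n}$ fixes $\cL$ pointwise. The function $2\arg z-\arg z^2$ takes only the values $0$ and $2\pi$, and $u_n=u_{n+1}^2$. Hence $a_{n+1}-a_n=2^{n+1}\pi q$ for a projection $q\in\cL$. Then
\[
\I-2q=e^{i2^{-n-1}(a_{n+1}-a_n)}=e^{-i2^{-n-1}a_n}u_{n+1},
\]
so that $\Ad(\I-2q)=\sigma^{\nu_n}_{2^{-n-1}}$ by \eqref{eq:inner} and \eqref{eq:modn}. Thus $q$ commutes with $\R_n$, and therefore $\sigma_t^{\nu_{n+1}}=\Ad(e^{-it2^{n+1}\pi q})\circ\sigma_t^{\nu_n}$ fixes $\R_n$ pointwise.
\end{proof}

The second lemma does the work of \cite[Lemmata 2.5 \& 2.6]{HJX} and \cite[Lemmata 4.8--4.10]{LX}. Let $F(r)=\big(\frac{\sin\pi r}{\pi r}\big)^2$ be the Fej\'er kernel on $\bR$, with $F(0)=1$.

\begin{lemma}\label{L:key}
For all $x\in\M$, $g\in\QD$, $\xi\in K_g$ and $n\geq1$,
\[
\int_0^1\big\|\big(\sigma^{\nu_n}_{s2^{-n}}(x)-x\big)\xi\big\|^2\,ds
=\int_{\bR}F(r)\,\big\|\big(\sigma_{r2^{-n}}(x)-x\big)\xi\big\|^2\,dr .
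\]
\end{lemma}

\begin{proof}
Write $u=u_n$ and $\varepsilon=2^{-n}$. By \eqref{eq:summands} the spaces $u^kK_g$ $(k\in\bZ)$ are mutually orthogonal. The spectral measure of $u$ at any $\zeta\in K_g$ is therefore $\|\zeta\|^2$ times normalized Lebesgue measure. So $\|f(u)\zeta\|=\|f\|_{L^2(\bT)}\|\zeta\|$ for every bounded Borel function $f$, and consequently
\begin{equation}\label{eq:fourier}
f(u)\zeta=\sum_{k\in\bZ}\widehat{f}(k)\,u^k\zeta\qquad(\zeta\in K_g),
\end{equation}
with convergence in norm. Fix $s\in[0,1]$ and take $f(z)=e^{is\arg z}$. Then
\[
f(u)=e^{is\varepsilon a_n}\quad\mbox{and}\quad|\widehat{f}(k)|^2=\Big|\frac1{2\pi}\int_0^{2\pi}e^{i(s-k)\theta}\,d\theta\Big|^2=F(s-k).
\]
Both $\xi$ and $x\xi$ lie in $K_g$, and $yu^k=u^k\sigma_{-k\varepsilon}(y)$ for $y\in\M$. Hence \eqref{eq:modn} and \eqref{eq:fourier} give
\begin{align*}
f(u)\big(\sigma^{\nu_n}_{s\varepsilon}(x)-x\big)\xi
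&=\sigma_{s\varepsilon}(x)f(u)\xi-f(u)x\xi\\
&=\sum_{k\in\bZ}\widehat{f}(k)\,u^k\big(\sigma_{(s-k)\varepsilon}(x)-x\big)\xi .
\end{align*}
The $k$-th term lies in $u^kK_g$, and $f(u)$ is unitary. So by Parseval's identity
\[
\big\|\big(\sigma^{\nu_n}_{s\varepsilon}(x)-x\big)\xi\big\|^2=\sum_{k\in\bZ}F(s-k)\,\big\|\big(\sigma_{(s-k)\varepsilon}(x)-x\big)\xi\big\|^2 .
\]
Now integrate over $s\in[0,1]$, substituting $r=s-k$ in the $k$-th term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In view of Lemma \ref{L:formal}, only (2) remains. Let $x\in\M$ and $\xi\in K_g$. By the Cauchy--Schwarz inequality and Lemma \ref{L:key},
\[
\|(\W_n(x)-x)\xi\|^2\leq\int_{\bR}F(r)\,\big\|\big(\sigma_{r2^{-n}}(x)-x\big)\xi\big\|^2\,dr .
\]
Since $t\mapsto\sigma_t(x)$ is bounded and strongly continuous and $F$ is integrable, the right side tends to $0$ by dominated convergence. The sequence $(\W_n(x))$ is bounded and the spaces $K_g$ span a dense subspace of $K$, so $\W_n(x)\to x$ strongly. Thus the strong closure of the unital $*$-algebra $\bigcup_n\R_n$ contains $\M$. It also contains $\cL$, and so equals $\R$. By von Neumann's density theorem the union is $\sigma$-strong* dense.
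\end{proof}

This completes the proof of the reduction theorem. Applications often use the convergence of $\W_n(x)$ for all $x\in\R$, which is proved for the $\sigma$-weak topology in \cite[Lemma 4.11]{LX}. It follows from the theorem by a standard martingale argument.

\begin{corollary}\label{C:conv}
For every $x\in\R$, the sequence $(\W_n(x))$ converges $\sigma$-strong* to $x$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:formal}, $\W_m\W_n=\W_n\W_m=\W_m$ for $m\leq n$. So if $y$ is a $\sigma$-weak cluster point of $(\W_n(x))$, then $z=y-x$ satisfies $\W_m(z)=0$ for all $m$. For $b\in\R_m$ this gives $\W_1(bz)=\W_1(b\W_m(z))=0$. By density $\W_1(z^*z)=0$, whence $z=0$. The bounded sequence $(\W_n(x))$ therefore converges $\sigma$-weakly to $x$. By the Schwarz inequality for $\W_n$,
\[
0\leq|\W_n(x)-x|^2\leq\W_n(x^*x)-x^*\W_n(x)-\W_n(x^*)x+x^*x,
\]
and the right side tends $\sigma$-weakly to $0$. The same applies to $x^*$.
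\end{proof}

Finally we derive the theorem for $L^p$-spaces. This is \cite[Theorem 4.12]{LX}, with norm convergence in place of weak convergence in part (3); for states see \cite[Theorem 3.1]{HJX}. The passage to $p<1$ is the factorization argument of \cite{LX}.

\begin{theorem}\label{T:Lp}
Let $0<p<\infty$. Then $L^p(\M)$ is isometrically a subspace of $L^p(\R)$, and there are isometric embeddings $J_n$ of the tracial spaces $L^p(\R_n,\tau_n)$ into $L^p(\R)$ with the following properties.
\begin{enumerate}
\item The ranges of the $J_n$ increase with $n$.
\item The union of these ranges is dense in $L^p(\R)$.
\item If $p\geq1$, then $\W_n^{(p)}$ is a contractive projection onto the range of $J_n$, and $\|\W_n^{(p)}(f)-f\|_p\to0$ for every $f\in L^p(\R)$.
\item If $p\geq1$, then $\W^{(p)}$ is a contractive projection of $L^p(\R)$ onto $L^p(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
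Proposition \ref{P:Lp} applies to $\W$ and to each $\W_n$. Let $J_n$ be the isometry of $L^p(\R_n,\tau_n)$ onto the subspace $L^p(\R_n)$ of $L^p(\R)$ given by the change of reference weight. This yields (1), (4) and the first claim of (3). The second claim of (3) follows from (1) and (2), since the $\W_n^{(p)}$ are contractive projections. We prove (2).

\textbf{Case 1 ($1\leq p<\infty$):} Suppose that $g\in L^{p'}(\R)$ annihilates every $L^p(\R_n)$, and let $f\in L^p(\R_1)$. For $b\in\R_n$ we have $bf\in L^p(\R_n)$, so $tr(bfg)=0$. Since $fg\in L^1(\R)$, Theorem \ref{T:main}(2) forces $fg=0$. On taking $f=h_\omega^{1/p}$ for a positive normal functional $\omega$ on $\R_1$, we get $s(\omega)g=0$. These supports have supremum $\I$, so $g=0$. The Hahn--Banach theorem now gives (2).

\textbf{Case 2 ($0<p<1$):} It suffices to show that (2) for $2p$ implies (2) for $p$. If $f\in L^p(\R)$ has polar decomposition $v|f|$, then $f$ is the product of the elements $v|f|^{1/2}$ and $|f|^{1/2}$ of $L^{2p}(\R)$. Approximate both factors from a common $L^{2p}(\R_n)$. The product of the approximants lies in $L^p(\R_n)$, and approximates $f$ by H\"older's inequality.
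\end{proof}

\begin{remark}
The appearance of the Fej\'er kernel has a simple meaning. For $y\in\R$ and $\xi,\zeta\in K_0$ we have $\langle\W(y)\xi,\zeta\rangle=\langle y\xi,\zeta\rangle$, as one checks on the elements $\lambda_tx$. Take $y=\sigma^{\nu_n}_{s2^{-n}}(x)$ with $x\in\M$, expand by \eqref{eq:fourier}, and integrate over $s$. Since $\M$ acts faithfully on $K_0$, the result is
\[
\W(\W_n(x))=\int_{\bR}F(r)\,\sigma^\nu_{r2^{-n}}(x)\,dr\qquad(x\in\M).
\]
Seen from $\M$, Haagerup's expectations are thus the Fej\'er means of the modular group.
\end{remark}

\end{document}
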